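# Path-by-path uniqueness in Hilbert space by counting level crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Wresch's theorem on path-by-path existence and uniqueness for $dX=-AX\,dt+f(t,X)\,dt+dB$ in a Hilbert space, with a merely measurable drift. The proof counts the level crossings of the difference of two solutions. It replaces Wresch's exponential and doubly exponential decay assumptions by a single polynomial one. In finite dimensions it gives a new proof of Davie's theorem that uses no stochastic flow.

## 1. Introduction

Let $H=\ell^2$, with norm $|\cdot|$. Let $A$ be the diagonal operator with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, where $\sum_n\lambda_n^{-1}<\infty$. Let $B$ be a cylindrical Brownian motion on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. Let
$$Z_t=\int_0^te^{-(t-s)A}\,dB_s$$
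be the Ornstein–Uhlenbeck process, taken with continuous paths in $H$ [9]. For fixed $\omega$, the mild form of the stochastic equation is
$$x(t)=e^{-tA}x_0+\int_0^te^{-(t-s)A}f(s,x(s))\,ds+Z_t(\omega),\qquad 0\le t\le T.\tag{1}$$

### Known results

Davie [7] proved that for $H=\mathbb R^d$, $A=0$ and bounded Borel $f$, equation (1) has exactly one continuous solution for almost every $\omega$. Wresch [15, Theorem 1.3] proved the same in the setting above, for Borel $f=(f_n)$ satisfying
$$|f|\le1,\qquad \sum_n\lambda_ne^{2\lambda_n}f_n^2\le1,\qquad |f_n|\le\exp(-e^{n^\gamma})\ \text{ for some }\gamma>6.\tag{W}$$
To my knowledge, his is the only proof in infinite dimensions. It follows Davie's. It combines an exponential estimate from a companion paper [16], two almost sure moduli of continuity, an approximation theorem for discontinuous integrands, martingale estimates for Euler schemes, and a logarithmic Gronwall argument.

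In finite dimensions, the simplest route I know is Shaposhnikov's [14], refined by Anzeletti, Lê and Ling [2] and used recently in [3]. It first needs a Hölder continuous flow of strong solutions, which in [14] comes from the Zvonkin transform and parabolic regularity theory. A separate pathwise estimate then compares an arbitrary solution with that flow. In [2, 3] the exceptional set is independent of $x_0$, which is claimed neither in [15] nor here.

In Hilbert space, the weaker property of pathwise uniqueness is known for bounded measurable drifts and almost every $x_0$ [5], and for Hölder drifts and every $x_0$ (see [1]). Path-by-path uniqueness for the stochastic heat equation with a drift acting pointwise is proved in [4].

### The result

**Theorem.** *Let $T>0$ and $x_0\in H$. Let $f:[0,T]\times H\to H$ be Borel, and suppose that for some $\beta>1/2$,*
$$\sup_{t,x}\ \sum_n n^\beta(1+\lambda_n)^{1/2}|f_n(t,x)|<\infty.\tag{2}$$
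*Then there is $\Omega_0\in\mathcal F$ with $\mathbb P(\Omega_0)=1$ such that, for every $\omega\in\Omega_0$, equation (1) has exactly one solution in $C([0,T],H)$.*

This contains Wresch's theorem. Indeed, $\lambda_n\ge n/\operatorname{tr}A^{-1}$, so the middle condition of (W) alone gives, by Cauchy–Schwarz,
$$\sum_nn(1+\lambda_n)^{1/2}|f_n|\le\Big(\sum_nn^2(1+\lambda_n^{-1})e^{-2\lambda_n}\Big)^{1/2}<\infty .$$
In the same way, (2) holds with $\beta=\alpha-1$ whenever $A^\alpha f$ is bounded for some $\alpha>3/2$. The proof also applies to $H=\mathbb R^d$ and $A=0$, where it gives Davie's theorem.

### What is new

The weaker hypothesis (2) is new, but the main contribution is the proof. It consists of three short lemmas and one induction. It needs no flow, Euler scheme or sewing lemma, and no prior knowledge of strong solutions.

Here is the idea. Let $u$ be the difference of two solutions on a time interval of length $\tau$. Measure $u$ relative to its running maximum, with a floor at $2^{-k}$. If it makes $L$ crossings of a grid of mesh $\varepsilon$, then a signed integral of the drift difference is at least of order $\varepsilon L$. But the sequence of grid points visited is one of only $C^L$ possibilities, and for so few candidates the noise makes this integral $O(\sqrt{\tau L})$. Hence $L$ is at most a small multiple of $\varepsilon^{-2}$. Induction from fine to coarse meshes makes this rigorous up to $\varepsilon=1/k$. Each doubling of $u$ requires about $k$ crossings of that grid, so $u$ doubles at most $k/2$ times and stays below $2^{-k/2}$.

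The discontinuity of $f$ is handled by a measurable selection. Once $u$ is a random variable, $f$ only has to be approximated in $L^1$ of one finite measure.

**Credits.** Lemma 1 is a version of Davie's basic estimate [7, 14, 16]. We prove it by the classical $L^2$ method for Feynman–Kac semigroups (see [12, Appendix 1]). Lemma 2 uses standard chaining [8]. Approximation along level crossings is familiar from pathwise integration [10, 13]. The Girsanov reduction, and the use of the bound on $f$ to cut off the finest scales, are Davie's.

Besides elementary stochastic calculus, we use only the three textbook theorems stated in Section 4.

## 2. Notation and three lemmas

Put
$$\|x\|^2=\sum_n(1+2T\lambda_n)x_n^2 .$$
Let $c_n$ be one plus the number of binary digits of $n$. Our grids will have mesh proportional to
$$\theta_n=\kappa\,c_n\,n^{-\beta}(1+2T\lambda_n)^{-1/2}$$
in coordinate $n$. Since $\beta>1/2$, we can choose $\kappa>0$ so that $\|\theta\|=1$. Write $\theta q=(\theta_nq_n)_n$, and set
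$$|x|_*=\sum_n\frac{c_n}{\theta_n}|x_n|,\qquad [\sigma,x]=\sum_n\frac{c_n}{\theta_n}\sigma_nx_n .$$
Then $|x|\le\|x\|\le|x|_*$, because $(1+2T\lambda_n)^{1/2}\theta_n\le1$. Hypothesis (2) says that $|f|_*\le M$ for some $M\ge1$.

Call a real function on $[0,T]\times H$ *smooth* if it depends only on $t$ and finitely many coordinates, and is bounded with bounded derivatives of all orders. A *unit difference* is a function
$$V(t,x)=\phi(t,x+y)-\phi(t,x+z),$$
where $\phi$ is smooth, $y$ and $z$ have finitely many nonzero coordinates, and $\|y-z\|\sup|\phi|\le1$. The zero function is a unit difference, and so is the negative of a unit difference.

**Lemma 1.** *Split $[0,T]$ into finitely many intervals, and let $V$ agree with a unit difference on each of them. Let $S$ be a finite union of intervals in $[0,T]$, of total length $|S|$. Then for $\xi\ge1$,*
$$\mathbb P\Big(\int_SV(t,Z_t)\,dt>6\sqrt{\xi|S|}\Big)\le e^{-\xi}.$$

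*Proof.* We may assume $|S|>0$. Only finitely many coordinates are involved, so we work in $\mathbb R^d$. Functions under an expectation are evaluated at $Z_t$.

Fix $t>0$. By the fundamental theorem of calculus and a rescaling, $V(t,\cdot)=\partial_h\bar\phi$ for some smooth $\bar\phi$ and some vector $h$ with $|\bar\phi|\le1$ and $\|h\|\le1$. Let $C_t$ be the covariance of $Z_t$, and let $\ell(x)=\langle C_t^{-1}h,x\rangle$. The matrix $C_t^{-1}$ is diagonal, with entries $2\lambda_n/(1-e^{-2\lambda_nt})\le 1/t+2\lambda_n$. Hence the constant $\partial_h\ell$ is at most $1/t$.

Let $\psi$ be a bounded $C^1$ function with bounded gradient. Apply the Gaussian integration by parts formula $\mathbb E\,\partial_h\chi=\mathbb E\,\ell\chi$ to $\chi=\bar\phi\psi^2$ and to $\chi=\ell\psi^2$. This gives
$$\mathbb E\,V\psi^2=\mathbb E\,\bar\phi\,\psi\,(\ell\psi-2\partial_h\psi)$$
and
$$\mathbb E(\ell\psi-2\partial_h\psi)^2=2(\partial_h\ell)\,\mathbb E\psi^2+4\,\mathbb E(\partial_h\psi)^2-\mathbb E\,\ell^2\psi^2\le\frac2t\,\mathbb E\psi^2+4\,\mathbb E|\nabla\psi|^2 .$$
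By the Cauchy–Schwarz and Young inequalities, for every $a>0$,
$$2a\,\mathbb E\,V\psi^2\le\mathbb E|\nabla\psi|^2+\big(4a^2+3at^{-1/2}\big)\,\mathbb E\psi^2.\tag{3}$$

Now set $V=0$ for $t\notin S$, and take
$$\psi(t,x)=\mathbb E\exp\Big(a\int_t^TV\big(s,e^{-(s-t)A}x+Z_{s-t}\big)\,ds\Big).$$
This function is positive and bounded, with bounded derivatives in $x$. The Feynman–Kac and Itô formulas give $d\psi(t,Z_t)=-aV\psi\,dt+\nabla\psi\cdot dB_t$. By (3), for almost every $t$,
$$\frac d{dt}\mathbb E\psi^2=\mathbb E|\nabla\psi|^2-2a\,\mathbb E\,V\psi^2\ge-\mathbf 1_S(t)\big(4a^2+3at^{-1/2}\big)\,\mathbb E\psi^2 .$$
Integrate this using $\psi(T,\cdot)=1$, $Z_0=0$ and $\int_St^{-1/2}dt\le2\sqrt{|S|}$. We obtain
$$\mathbb E\exp\Big(a\int_SV(t,Z_t)\,dt\Big)=\psi(0,0)\le\exp\big(2a^2|S|+3a\sqrt{|S|}\big).$$
With $a=\sqrt{\xi/|S|}$, Markov's inequality bounds the probability in the lemma by $e^{2\xi+3\sqrt\xi-6\xi}\le e^{-\xi}$. ∎

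The next lemma allows the times at which the integrand changes to depend on the whole path of $Z$.

**Lemma 2.** *There is an absolute constant $K\ge1$ with the following property. Let $V_1,\dots,V_N$ be unit differences, and let $I\subset[0,T]$ be a closed interval of length at most $\tau$. With probability at least $1-e^{-3N}$,*
$$Y(\mathbf t):=\sum_{i=1}^N\int_{t_i}^{t_{i+1}}V_i(t,Z_t)\,dt\le K\sqrt{N\tau}$$
*simultaneously for all $\mathbf t=(t_1\le\dots\le t_N)$ in $I$, where $t_{N+1}=\max I$.*

*Proof.* For $j\ge0$, divide $I$ into $4^jN$ equal parts. Let $\mathbf t^j$ be obtained by rounding each $t_i$ down to this grid. The number of possible values of $\mathbf t^j$ is
$$\binom{4^jN+N}{N}\le\big(e(4^j+1)\big)^N\le e^{2(j+1)N}.$$
For $j\ge1$, the value of $\mathbf t^j$ determines $\mathbf t^{j-1}$. The integrands of $Y(\mathbf t^j)$ and $Y(\mathbf t^{j-1})$ agree outside $S=\bigcup_i[t_i^{j-1},t_i^j)$, and $|S|\le4^{1-j}\tau$. For $j=0$, put $Y(\mathbf t^{-1})=0$ and $S=I$.

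Apply Lemma 1 on $S$, with $\xi=6(j+1)N$, to the first integrand and to the negative of the second. For each value of $\mathbf t^j$, this gives
$$Y(\mathbf t^j)-Y(\mathbf t^{j-1})\le24\cdot2^{-j}\sqrt{6(j+1)N\tau}$$
outside an event of probability $2e^{-6(j+1)N}$. The union of these events, over all $j$ and all values of $\mathbf t^j$, has probability at most $2\sum_{j\ge0}e^{-4(j+1)N}\le e^{-3N}$. The $V_i$ are bounded, so $Y(\mathbf t^j)\to Y(\mathbf t)$. Summing over $j$ proves the lemma. ∎

The last lemma is deterministic. Step functions are right-continuous and have finitely many jumps. For a step function $q$, let $\operatorname{Var}q$ be the sum of the absolute values of its jumps, including the jump from $0$ to its initial value.

Let $a:I\to\mathbb R$ be right-continuous, with $a(\min I)=0$. Suppose that $a$ is halved at finitely many times, meaning $a(t)=a(t-)/2$. Suppose that between these times it is absolutely continuous and
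$$a'=-\lambda a+b,\qquad\lambda\ge0,\quad b\in L^1(I).$$
Regard $a$ as a continuous curve by letting it run through each jump instantaneously. A *crossing* is a stretch of this curve that joins two neighbouring integers and meets no integer in between. There are finitely many crossings, by uniform continuity, and they do not overlap. A crossing is *outward* if it ends farther from $0$ than it starts. Let $\operatorname{out}(a)$ be the number of outward crossings.

**Lemma 3.** *There are step functions $q:I\to\mathbb Z$ and $\sigma:I\to\{-1,0,1\}$ such that*
$$|a-q|\le1,\qquad \max(\operatorname{Var}q,\operatorname{Var}\sigma)\le2\operatorname{out}(a),\qquad\operatorname{out}(a)\le\int_I\sigma b\,dt .$$
*Moreover, $\operatorname{out}(2a)\ge2\operatorname{out}(a)$.*

*Proof.* Let $q(t)$ be the last integer visited by the curve up to time $t$. Then $|a-q|\le1$, and $q$ makes one unit move per crossing. Since $q$ starts at $0$, at least half of these moves are outward. So $\operatorname{Var}q\le2\operatorname{out}(a)$.

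Consider an outward crossing lasting from time $t'$ to time $t''$. During it, $a$ keeps one sign $\eta\in\{-1,1\}$ and $|a|$ increases by $1$. The halvings and the term $-\lambda a$ can only decrease $|a|$, so $1\le\int_{t'}^{t''}\eta b\,dt$. Put $\sigma=\eta$ on each such interval $[t',t'')$, and $\sigma=0$ elsewhere. This gives both claims about $\sigma$.

Finally, each outward crossing of $a$ contains two outward crossings of $2a$. ∎

## 3. The main estimate

Put $\tau=(640KM)^{-2}$.

**Proposition.** *Let $I\subset[0,T]$ be a closed interval of length at most $\tau$. Let $u$ be a random element of $C([0,T],H)$, not necessarily adapted, with $u(\min I)=0$. Suppose that on $I$ its coordinates are absolutely continuous and*
$$u_n'=-\lambda_nu_n+F_n,\qquad\text{where }F(t)=f(t,Z_t+u(t))-f(t,Z_t).\tag{4}$$
*Then $u=0$ on $I$ almost surely.*

*Proof.* Fix an integer $m_0\ge5$ and put $k=2^{m_0}$. It suffices to prove
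$$\mathbb P\Big(\sup_I\|u\|\le2^{-k/2}\Big)\ge1-2^{1-k},\tag{5}$$
since we can then let $m_0\to\infty$.

**Step 1: smoothing the drift.** Define a finite measure $\nu$ on $[0,T]\times H$ by
$$\int\varphi\,d\nu=\mathbb E\int_I\big(\varphi(t,Z_t)+\varphi(t,Z_t+u(t))\big)\,dt .$$
There is a deterministic $g$ with finitely many nonzero components, all smooth, such that $|g|_*\le M$ and $\int|f-g|_*\,d\nu\le4^{-k}$.

To construct it, first keep finitely many components of $f$, using dominated convergence. Next take the conditional expectation under $\nu$ given $t$ and finitely many coordinates, using martingale convergence. Finally approximate by a compactly supported continuous function of these variables, retract its values radially onto the ball $\{|\cdot|_*\le M\}$, and mollify.

Put $G(t)=g(t,Z_t+u(t))-g(t,Z_t)$. By Markov's inequality, with probability at least $1-2^{-k}$,
$$\int_I|F-G|_*\,dt\le2^{-k}.\tag{6}$$

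**Step 2: a union bound.** A *lattice path* is a sequence $q=(q_n)$ of integer-valued step functions on $I$. Its *cost* is $\sum_nc_n\operatorname{Var}q_n$. A *scale* is a step function $r$ on $I$ that starts at $2^{-k}$ and changes only by doubling. Its cost is the number of doublings. Write
$$\Lambda_j=2^{\,j+\min(j,k)},\qquad\Delta_{r,\sigma}(y,z)=\int_I\frac1r\big[\sigma,\ g(t,Z_t+ry)-g(t,Z_t+rz)\big]\,dt,$$
where $r,\sigma,y,z$ are functions of $t$.

We claim that, with probability at least $1-2^{-k}$,
$$\Delta_{r,\sigma}\big(2^{-j}\theta p,\ 2^{-j}\theta q\big)\le2KM\rho\sqrt{\tau\Lambda_j}\tag{7}$$
holds simultaneously for all $j>m_0$, both values $\rho\in\{2,\ 3\cdot2^{-j}\}$, and all scales $r$ and lattice paths $\sigma,p,q$ that have cost at most $\Lambda_j$ each and satisfy
$$\sup_n|\sigma_n|\le1\quad\text{and}\quad\|2^{-j}\theta(p-q)\|\le\rho\qquad\text{on }I.\tag{8}$$

Fix $j$ and $\rho$. Starting from $(2^{-k},0,0,0)$, list the changes of $(r,\sigma,p,q)$ chronologically, one doubling or unit move at a time. Record a doubling by one letter. Record a move by $\pm1$ of $\sigma_n$, $p_n$ or $q_n$ by one of six further letters followed by the binary digits of $n$; this takes $c_n$ letters. After padding with blanks, we have a word of length $N=4\Lambda_j$ in an alphabet of ten letters. The times of the changes are not recorded.

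The word determines the successive values of $(r,\sigma,p,q)$, and hence the successive integrands in (7). For a value satisfying (8), the integrand divided by $M\rho$ is a unit difference. Indeed, $|[\sigma,g]|/r\le M/r$, and the two shifts differ by at most $r\rho$ in the norm $\|\cdot\|$. A value violating (8) is held for zero time, so we replace its integrand by $0$. The integrand is also $0$ before the first change.

Padding with zeros, we see that each word determines a list $V_1,\dots,V_N$ of unit differences. Outside an event of probability $e^{-3N}$, Lemma 2 gives (7) for all quadruples with this word. Since $10e^{-3}<1/2$, the total probability of failure is at most
$$\sum_{j>m_0}2\,(10e^{-3})^{4\Lambda_j}\le2^{-k}.$$
This proves the claim.

From now on, fix an $\omega$ for which (6) and the claim hold. The rest of the argument is deterministic.

**Step 3: lattice approximations of $u$.** By (4), $\sup_I|u_n|\le\int_I|F_n|\,dt$. Hence the coordinate expansion of $u$ converges uniformly on $I$ in the norm $|\cdot|_*$, and $\|u\|$ is continuous on $I$.

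Let $r$ be the scale that doubles whenever $\|u\|$ reaches the current value of $r$. Let $D<\infty$ be its number of doublings, and put $v=u/r$. Then $\|v\|\le1$ and $\sup_I\|u\|\le2^{D-k}$. To prove (5), it remains to show that $D\le k/2$.

For $j\ge m_0$ and $n\ge1$, apply Lemma 3 to
$$a=\frac{2^jv_n}{\theta_n},\qquad \lambda=\lambda_n,\qquad b=\frac{2^jF_n}{r\theta_n}.$$
This gives step functions $q_n^j$ and $\sigma_n^j$. Put
$$v^j=2^{-j}\theta q^j,\qquad L_j=2\sum_nc_n\operatorname{out}\big(2^jv_n/\theta_n\big).$$
By Lemma 3, the lattice paths $q^j$ and $\sigma^j$ have cost at most $L_j$, and
$$\|v-v^j\|\le2^{-j},\qquad2L_j\le L_{j+1},\tag{9}$$
$$L_j\le2^{j+1}\int_I\frac1r[\sigma^j,F]\,dt.\tag{10}$$

We also have
$$2^{j-2}D\le L_j.\tag{11}$$
Indeed, in each of the $D$ periods leading up to a doubling, $\|v\|$ rises from at most $1/2$ to $1$. So $v^j$ moves by at least $1/2-2^{1-j}\ge1/4$ during that period. A unit move of $q^j$ shifts $v^j$ by at most $2^{-j}$, so the period contains at least $2^{j-2}$ unit moves.

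**Step 4: downward induction.** We show that $L_j\le\Lambda_j$ for all $j\ge m_0$. For $j\ge k$, use (10) with $r\ge2^{-k}$ and $|F|_*\le2M$ to get
$$L_j\le4M\tau\,2^{j+k}\le\Lambda_j .$$

Now let $m_0\le m<k$, and assume that $L_j\le\Lambda_j$ for all $j>m$. For such $j$, by (9) and (11), each of $r$, $\sigma^m$, $q^j$ and $2q^{j-1}$ has cost at most $L_j\le\Lambda_j$. Also,
$$v^{j-1}=2^{-j}\theta\,(2q^{j-1}),\qquad\|v^j-v^{j-1}\|\le3\cdot2^{-j},\qquad\|v^{m+1}\|\le2 .$$
Since $g$ is smooth and $rv^j\to u$ uniformly, we may telescope and then apply (7) to every term:
$$\begin{aligned}\int_I\frac1r[\sigma^m,G]\,dt&=\Delta_{r,\sigma^m}(v^{m+1},0)+\sum_{j\ge m+2}\Delta_{r,\sigma^m}(v^j,v^{j-1})\\&\le2KM\sqrt\tau\,\Big(2\sqrt{\Lambda_{m+1}}+3\sum_{j\ge1}2^{-j}\sqrt{\Lambda_j}\Big).\end{aligned}$$
Here $\sqrt{\Lambda_{m+1}}=2^{m+1}$, and
$$\sum_{j\ge1}2^{-j}\sqrt{\Lambda_j}=k+1+\sqrt2\le2k\le2^{m+1}.$$
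The integral is therefore at most $20KM\sqrt\tau\,2^m=2^m/32$.

By (6), replacing $G$ by $F$ changes the integral by at most $1\le2^m/32$. Now (10) gives
$$L_m\le4^m/8\le\Lambda_m,\tag{12}$$
which completes the induction.

At $m=m_0$, inequalities (11) and (12) read $kD/4\le L_{m_0}\le k^2/8$. Thus $D\le k/2$, which proves (5). ∎

## 4. Proof of the theorem

We use the following standard results.

* **Jankov–von Neumann selection** [11, Theorems 18.1 and 21.10]. Let $E$ be a Borel subset of a product of two Polish spaces. Its projection on the first factor is universally measurable, and on this projection there is a universally measurable map $U$ with $(z,U(z))\in E$.
* **Lusin–Souslin** [11, Theorem 15.1 and Corollary 15.2]. If a Borel map between Polish spaces is injective on a Borel set, then the image of that set is Borel.
* **Girsanov** [6, Theorem 10.14]. If $b$ is a bounded predictable $H$-valued process, then $B-\int_0^\cdot b\,dt$ is a cylindrical Brownian motion on $[0,T]$ under some probability measure equivalent to $\mathbb P$.

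Replacing $x(t)$ by $x(t)-e^{-tA}x_0$ and $f(t,x)$ by $f(t,x+e^{-tA}x_0)$ preserves (2). So we may assume $x_0=0$. On $\mathcal C=C([0,T],H)$ define
$$\Gamma(x)(t)=x(t)-\int_0^te^{-(t-s)A}f(s,x(s))\,ds .$$
The evaluations $x\mapsto x_n(t)$ generate the Borel sets of $\mathcal C$, so $\Gamma:\mathcal C\to\mathcal C$ is Borel by Fubini's theorem. Equation (1) reads $\Gamma(x)=Z(\omega)$.

Cut $[0,T]$ into finitely many closed intervals $I$ of length at most $\tau$. For each of them, consider the Borel set
$$E_I=\big\{(z,u)\in\mathcal C^2:\ \Gamma(z+u)=\Gamma(z),\ \ u(\min I)=0,\ \ u\not\equiv0\text{ on }I\big\}.$$
Let $\Pi_I$ be its projection on the first factor. Let $U$ be a selection as above, extended by $0$ outside $\Pi_I$. Then $u=U(Z)$ is a random variable on the completed probability space. The identity $\Gamma(Z+u)=\Gamma(Z)$ says that
$$u(t)=\int_0^te^{-(t-s)A}F(s)\,ds,$$
which implies (4). By the Proposition, $u=0$ on $I$ almost surely. Hence $\mathbb P(Z\in\Pi_I)=0$.

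If $\Gamma(x)=\Gamma(z)$ and $x\ne z$, then $x(0)=z(0)$, so $z\in\Pi_I$ for the first interval $I$ on which $x$ and $z$ differ. Consequently there is a Borel set $\mathcal G\subset\mathcal C$ such that
$$\mathbb P(Z\in\mathcal G)=1\qquad\text{and}\qquad\Gamma^{-1}(\{\Gamma(z)\})=\{z\}\ \text{ for all }z\in\mathcal G .$$
Every point of $\Gamma(\mathcal G)$ thus has exactly one preimage in all of $\mathcal C$. By the Lusin–Souslin theorem, $\Gamma(\mathcal G)$ is Borel. So $\Omega_0=\{Z\in\Gamma(\mathcal G)\}$ belongs to $\mathcal F$, and (1) has exactly one continuous solution for each $\omega\in\Omega_0$.

It remains to show that $\mathbb P(\Omega_0)=1$. By Girsanov's theorem, $\tilde B=B-\int_0^\cdot f(t,Z_t)\,dt$ is a cylindrical Brownian motion under some $\mathbb Q$ equivalent to $\mathbb P$. Since $\Gamma(Z)(t)=\int_0^te^{-(t-s)A}\,d\tilde B_s$, the law of $\Gamma(Z)$ under $\mathbb Q$ equals the law of $Z$ under $\mathbb P$. Therefore
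$$\mathbb P(\Omega_0)=\mathbb Q\big(\Gamma(Z)\in\Gamma(\mathcal G)\big)\ge\mathbb Q(Z\in\mathcal G)=1 .\qquad∎$$
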